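# Solving equations in subgroups of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that systems of equations can be solved algorithmically in every torsion free subgroup of a hyperbolic group whose membership problem is decidable, however distorted it is. In normal subgroups with virtually abelian or virtually free quotient, we also allow torsion, inequations and quasi-isometrically embeddable rational constraints. This covers the finitely presented non-hyperbolic subgroups constructed by Brady and his successors. The main tool is a computable finite set of parametrised families of solutions that meets every subgroup containing a solution. As an application, we construct a finitely generated group in which equations are decidable but the universal theory is not.

## 0. Introduction

### 0.1 Equations in a subgroup

Makanin proved that one can decide whether a system of equations has a solution in a free group [Mak]. Rips and Sela extended this to torsion free hyperbolic groups [RS]. Dahmani and Guirardel treated all hyperbolic groups, with inequations and with quasi-isometrically embeddable rational constraints [DG].

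These results apply to quasiconvex subgroups, which are hyperbolic. Other subgroups can be very different. The kernel in Rips' construction is finitely generated, but usually not finitely presented [Rip]. Brady found a finitely presented subgroup which is not of type $F_3$ [Br]. There are now subgroups of type $F_n$ and not $F_{n+1}$ for every $n$ [LP], and non-hyperbolic subgroups with a finite classifying space [IMM].

To solve equations in a subgroup $H$ of a hyperbolic group $G$, it is tempting to solve them in $G$ under the constraint "$x\in H$". But equations with such constraints are undecidable in general. Ciobanu and Garreta proved this for $H=[G,G]$ whenever $b_1(G)\geq 2$ [CG]. We show that the obstruction disappears when *all* the variables and constants lie in $H$.

**Theorem 1.** *Let $G$ be a hyperbolic group, and let $H<G$ be a torsion free subgroup whose membership problem is decidable. Then one can decide whether a finite system of equations with constants in $H$ has a solution in $H$. If $H$ is normal in $G$, the same holds for systems of equations and inequations.*

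The subgroup need not be finitely generated. The proof shows that the solubility in $H$ of a system of equations of size $n$ depends only on which elements of $G$ of length $O(n^2)$ belong to $H$. The implied constant does not depend on $H$ (Theorem 3.2).

The hypothesis on membership cannot be removed. For normal subgroups it is necessary, and the whole existential theory is then no harder than the conjugacy problem.

**Corollary 2.** *Let $N$ be a non-trivial, finitely generated, torsion free normal subgroup of a hyperbolic group $G$. The following are equivalent.*

1. *The word problem of $G/N$ is decidable.*
2. *The existential theory of $N$, with constants, is decidable.*
3. *The conjugacy problem of $N$ is decidable.*

For torsion free $G$, the equivalence of 1 and 3 is due to Martino and Minasyan [MM].

### 0.2 Torsion and rational constraints

With torsion or rational constraints, deciding membership is no longer enough (Section 4.2). Under a stronger assumption on the quotient, the full conclusion of Dahmani and Guirardel's theorem passes to the subgroup.

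**Theorem 3.** *Let $N$ be a normal subgroup of a hyperbolic group $G$ such that $G/N$ is virtually abelian or virtually free. There is an algorithm which decides whether a finite system of equations and inequations, with constants in $N$ and with quasi-isometrically embeddable rational constraints in $G$, has a solution in $N$.*

The non-hyperbolic subgroups constructed in [Br, Lo, IMM, LP, KL] are kernels of morphisms onto free abelian groups. They all have a decidable existential theory with constants.

### 0.3 Families of solutions

Theorem 3 comes from a statement in which no subgroup is given. A *rational family* in $G$ is a set of tuples of the form
$$\big\{\,(w_x(z_1,\dots,z_k))_{x\in X}\ :\ z_1\in P_1,\dots,z_k\in P_k\,\big\},$$
where the $w_x$ are words with constants in $G$, and the $P_i$ are rational subsets of $G$. The parameters $z_i$ vary independently.

**Theorem 4.** *Given a hyperbolic group $G$ and a finite system of equations with quasi-isometrically embeddable rational constraints, one can compute finitely many rational families such that*

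1. *every member of these families is a solution;*
2. *the subgroup generated by any solution and the constants contains a member of one of the families.*

The families do not contain all solutions in general. They contain enough of them to detect solubility in every subgroup at once.

### 0.4 Equations versus inequations

Theorem 1 treats inequations only in normal subgroups. This restriction is needed.

**Theorem 5.** *There is a finitely generated subgroup $H$ of a torsion free hyperbolic group such that systems of equations with constants are decidable in $H$, while the universal theory of $H$, without constants, is undecidable.*

We do not obtain a finitely presented example. Nor do we say anything about the full elementary theory of the subgroups in Theorems 1 and 3.

### 0.5 Overview of the argument

The canonical representatives of [RS, DG] lift a solution to a virtually free group $V$. The lifted equations fail only by elements of bounded translation length on the tree of $V$. Consider the Stallings graph of the subgroup generated by the lifted solution. It has boundedly many arcs, and the defects are carried by a subgraph of bounded size.

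The labels of the remaining arcs may be very long, but we need only a finite amount of information about them. This leaves finitely many *templates*. We solve the system in the abstract group defined by each template, and then put the labels back. The resulting solution lies in the subgroup generated by the original one.

The use of graphs to list the relevant overgroups of a subgroup of a free group goes back to Takahasi and Stallings [Ta, St]. Delzant's finiteness theorem for subgroups of hyperbolic groups is in a similar spirit [De]. For torsion free $G$ and equations alone, the existence of finitely many solutions with property 2 of Theorem 4 can also be read from Sela's Makanin–Razborov diagrams [Se], since modular automorphisms do not change the image of a morphism. The argument here is effective, gives a polynomial bound, and allows torsion and constraints. It uses the canonical representatives and the algorithm for virtually free groups of [DG] as black boxes.

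### 0.6 Organisation of the paper

Section 1 states what we need from [DG] and describes virtually free groups by paths. Section 2 introduces templates and proves Theorem 4. Section 3 deduces Theorems 1 and 3 and Corollary 2. Section 4 proves Theorem 5 and discusses the hypotheses.

## 1. Preliminaries

Throughout, $G$ is a hyperbolic group with a finite generating set $S$ and word length $|\cdot|_S$. References to [DG] follow the numbering of the arXiv version.

### 1.1 Systems

A subset of a finitely generated group is *rational* if it is the image of a regular language of words in the generators and their inverses. It is given by a finite automaton. A rational subset of $G$ is *quasi-isometrically embeddable* if this language can be chosen so that, for some $\lambda$ and $\mu$, each of its words $w$ represents an element of length at least $|w|/\lambda-\mu$. It is then given by an automaton for such a language. Finite sets, $G$ and $G\setminus\{1\}$ are examples [DG, Corollary 9.6].

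A *system* $\Sigma$ consists of

- a finite set $X$ of variables,
- a finite set $\mathcal E$ of equations $x_1x_2x_3=1$, with $x_i\in X\cup X^{-1}$,
- a quasi-isometrically embeddable rational subset $R_x\subset G$ for each $x\in X$.

A *solution* is a tuple $g=(g_x)_{x\in X}$ satisfying the equations, with $g_x\in R_x$. We write $\langle g\rangle$ for the subgroup generated by all the $g_x$. The solution *lies in $H$* if $\langle g\rangle\subset H$.

A *constant* is a variable given with a constraint $R_x=\{c_x\}$. An *inequation* is a constraint $R_x=G\setminus\{1\}$. Any finite set of equations and inequations can be put in this form, with a linear increase in size. The new variables are words in the old variables and constants, so solubility in a subgroup containing the constants is unaffected.

The system is *plain* if its only constraints other than $R_x=G$ are constants and inequations. We put
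$$|\Sigma|=\#X+\#\mathcal E+\sum_{x\text{ constant}}|c_x|_S .$$

We use the following algorithm.

**Theorem 1.1** ([DG, Theorem 3]). *Given a presentation of a virtually free group and a finite system of equations with rational constraints in it, one can decide whether there is a solution.*

When there is a solution, one can find it by enumeration.

### 1.2 Lifting to a virtually free group

Let $\mathcal K$ be the $1$-skeleton of the barycentric subdivision of the Rips complex of $G$ used in [DG, Section 9]. Let $T$ be its universal cover, and let $v_0\in T$ be a vertex above $1\in G$.

By [DG, Lemma 9.9], there is a computable virtually free group $V$ acting cocompactly on $T$ with finite stabilisers, together with an epimorphism $\pi:V\to G$. The kernel of $\pi$ is the fundamental group of $\mathcal K$, and it acts freely on $T$. The stabiliser of $v_0$ in $V$ is trivial. The action preserves the orientation of edges given by inclusion of simplices.

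For $v\in V$, put $|v|=d_T(v_0,vv_0)$. There is a constant $C_0$, depending only on $(G,S)$, such that $|\pi(v)|_S\leq C_0|v|$.

**Proposition 1.2** ([DG, Proposition 9.10 and Lemma 9.12]). *From a system $\Sigma$ one can compute rational subsets $\tilde R_x\subset V$ with $\pi(\tilde R_x)\subset R_x$, and an integer $L=O(|\Sigma|)$, with the following property. Every solution $(g_x)$ has a lift $(\tilde g_x)$, with $\tilde g_x\in\tilde R_x$ and $\pi(\tilde g_x)=g_x$, such that*

1. *for each equation $x_1x_2x_3=1$, the element $\tilde g_{x_1}\tilde g_{x_2}\tilde g_{x_3}\in\ker\pi$ has translation length at most $L$ on $T$;*
2. *$|\tilde g_x|\leq L$ for each constant $x$.*

Here $\tilde g_{x^{-1}}=\tilde g_x^{-1}$. Let us explain how this is read from [DG]. Proposition 9.10 there gives lifts represented by uniform quasigeodesics of $\mathcal K$, which implies 2. It also expresses each product in 1 as a conjugate of a product of three elements of length at most $2\kappa\,\#\mathcal E+2$, where $\kappa$ is a computable constant depending only on $(G,S)$. Lemma 9.12 there gives a rational subset of $\pi^{-1}(R_x)$ containing all such quasigeodesic lifts of elements of $R_x$.

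### 1.3 Groups of paths

Paths are edge paths, and $\bar p$ denotes the reverse of $p$. Let a finite group $\Psi$ act without inversion on a finite connected graph $\Gamma$, and let $o$ be a vertex with trivial stabiliser.

We denote by $\Pi(\Gamma)$ the set of homotopy classes of paths from $o$ to a vertex of $\Psi o$. It is a group: if $p$ ends at $\psi o$, the product of $p$ and $q$ is $p$ followed by $\psi q$. There is an exact sequence
$$1\to\pi_1(\Gamma,o)\to\Pi(\Gamma)\to\Psi\to1 .$$
Thus $\Pi(\Gamma)$ is virtually free, and a presentation of it is computable.

The group $\Pi(\Gamma)$ acts on the universal cover of $\Gamma$, with vertex stabilisers isomorphic to those of $\Psi$. It is therefore torsion free if and only if $\Psi$ acts freely. In that case, $\Pi(\Gamma)=\pi_1(\Gamma/\Psi)$.

**Lemma 1.3.** *A subset of $\Pi(\Gamma)$ is rational if and only if the reduced paths representing its elements form a regular language over the oriented edges. Automata can be converted effectively in both directions.*

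*Proof.* Start with an automaton over a generating set of $\Pi(\Gamma)$. Record in each state the image $\psi\in\Psi$ of the word read so far, and replace a transition labelled $p$ by the path $\psi p$. The new automaton accepts paths representing the same subset. Their reductions form a computable regular language by Benois' theorem [DG, Lemma 1.6].

Conversely, choose a path $\sigma_u$ from $o$ to each vertex $u$, with $\sigma_o$ trivial. We may treat each terminal vertex $\psi o$ separately. Replace each transition labelled by an edge $e$ from $u$ to $u'$ by the element $\sigma_ue\bar\sigma_{u'}$. Then multiply the resulting rational subset on the right by $\sigma_{\psi o}\in\Pi(\Gamma)$. ∎

Fix a free normal subgroup $F$ of finite index in $V$. Put $\Phi=V/F$ and $Y=T/F$, and let $*$ be the image of $v_0$ in $Y$. Sending $v$ to the projection of $[v_0,vv_0]$ identifies $V$ with $\Pi(Y)$. Under this identification, $|v|$ is the length of the reduced path of $v$. These data are computable, as in the proof of [DG, Proposition 2.4].

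## 2. Templates

Fix a system $\Sigma$, and let $\tilde R_x$ and $L$ be given by Proposition 1.2.

By Lemma 1.3, we can compute a finite monoid $M$, a morphism $\rho$ from the free monoid on the oriented edges of $Y$ to $M$, and subsets $M_x\subset M$, with the following property. An element of $V$ with reduced path $p$ lies in $\tilde R_x$ if and only if $\rho(p)\in M_x$.

### 2.1 Definition

The *type* of a non-trivial reduced path $p$ in $Y$ consists of its first edge, its last edge, the element $\rho(p)$, and the information of whether $p$ is a single edge. There are finitely many types, and the paths of a given type form a regular language.

**Definition 2.1.** Let $\Psi$ be a subgroup of $\Phi$, acting on $(\Gamma,o)$ as in Section 1.3. A *filling* of $\Gamma$ is a locally injective $\Psi$-equivariant map $f:\Gamma\to Y$ which sends $o$ to $*$, vertices to vertices, and edges to non-trivial reduced paths.

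Two fillings $f$ and $f'$ are *similar* if $f(e)$ and $f'(e)$ have the same type for every oriented edge $e$. A *template* is a triple $(\Psi,\Gamma,o)$ together with a similarity class of fillings.

An edge of a template is *rigid* if its image is a single edge of $Y$. This image is then the same for all the fillings of the template. A path is *rigid* if all its edges are.

Let us describe the fillings of a template. Write $\tau(e)$ for the type attached to $e$. Choose oriented edges $e_1,\dots,e_k$ representing the $\Psi$-orbits of unoriented edges. Let $\mathcal L_i$ be the set of non-trivial reduced paths $p$ in $Y$ such that

- $\psi p$ has type $\tau(\psi e_i)$ and $\psi\bar p$ has type $\tau(\psi\bar e_i)$, for all $\psi\in\Psi$;
- every edge of $p$ is fixed by the stabiliser of $e_i$.

This is a computable regular language. The images of the vertices, and local injectivity, depend only on the types. Since $\Psi$ acts without inversion, the map
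$$f\mapsto(f(e_1),\dots,f(e_k))$$
is therefore a bijection from the fillings of the template onto $\mathcal L_1\times\dots\times\mathcal L_k$.

In particular, one can list all templates with at most a given number of edges, with one filling for each. Indeed, there are finitely many choices of $(\Psi,\Gamma,o,\tau)$. For each choice, one checks that the $\mathcal L_i$ are non-empty, picks a path in each, and tests whether these paths define a filling.

### 2.2 Changing the filling

A filling $f$ sends reduced paths to reduced paths. It induces an injective morphism $f_*:\Pi(\Gamma)\to V$.

**Lemma 2.2.** *Let $f$ and $f'$ be fillings of the same template, and let $a\in\Pi(\Gamma)$.*

1. *We have $f_*(a)\in\tilde R_x$ if and only if $f'_*(a)\in\tilde R_x$. The set of such $a$ is a computable rational subset of $\Pi(\Gamma)$.*
2. *If $a$ is represented by a rigid path, then $f_*(a)=f'_*(a)$.*
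3. *Let $\sigma$ be a path from $o$ to a vertex $u$. There is $h\in V$ such that $f'_*(a)=hf_*(a)h^{-1}$ for every $a$ of the form $\sigma\,\gamma\,(\psi\bar\sigma)$, where $\psi\in\Psi$ and $\gamma$ is a rigid path from $u$ to $\psi u$.*

*Proof.* Let $\epsilon_1\cdots\epsilon_r$ be the reduced path of $a$. The reduced path of $f_*(a)$ is $f(\epsilon_1)\cdots f(\epsilon_r)$. Hence $f_*(a)\in\tilde R_x$ if and only if
$$\rho(f(\epsilon_1))\cdots\rho(f(\epsilon_r))\in M_x .$$
This is a regular condition which depends only on the types, so 1 follows from Lemma 1.3.

Assertion 2 holds because $f$ and $f'$ agree on rigid edges. For 3, take for $h$ the loop $f'(\sigma)\overline{f(\sigma)}$. Then $hf_*(a)h^{-1}$ is represented by $f'(\sigma)\,f(\gamma)\,\psi\overline{f'(\sigma)}$, and $f(\gamma)=f'(\gamma)$. ∎

**Lemma 2.3.** *Given a template and a tuple $(a_x)\in\Pi(\Gamma)^X$, the set of tuples $(\pi f_*(a_x))_{x\in X}$, where $f$ ranges over the fillings of the template, is a computable rational family.*

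*Proof.* Choose a path $\theta_y$ in $Y$ from $*$ to each vertex $y$, with $\theta_*$ trivial. For a path $p$ from $y$ to $y'$, put $[p]=\theta_yp\bar\theta_{y'}\in F$. The set
$$P_i=\{\pi[p]:p\in\mathcal L_i\}$$
is rational in $G$. As $f$ varies, the tuple of elements $z_i=\pi[f(e_i)]$ ranges over $P_1\times\dots\times P_k$.

For $\psi\in\Phi$, let $s_{\psi,y}\in V$ be the path $\theta_{\psi y}\,(\psi\bar\theta_y)$. For every path $p$ from $y$ to $y'$, we have
$$[\psi p]=s_{\psi,y}\,[p]\,s_{\psi,y'}^{-1}.$$
If $a_x=\epsilon_1\cdots\epsilon_r$ ends at $\psi o$, then
$$f_*(a_x)=[f(\epsilon_1)]\cdots[f(\epsilon_r)]\,\theta_{\psi *}.$$
Each $\epsilon_j$ is a translate of some $e_i$ or $\bar e_i$, and the endpoints of $f(e_i)$ do not depend on $f$. The two formulas therefore express $\pi f_*(a_x)$ as a fixed word in $z_1,\dots,z_k$ with constants in $G$. ∎

### 2.3 Formal solutions

Consider a template with a filling $f$, and choose a path $\sigma_u$ from $o$ to each vertex $u$. Let $\mathcal C$ be the set of elements of $\ker(\pi f_*)$ of the form
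$$\sigma_u\,\gamma\,(\psi\bar\sigma_u),$$
where $\gamma$ is a rigid path of length at most $L$ from $u$ to $\psi u$. This finite set contains $1$, and it is computable using the word problem of $G$. It does not depend on $f$, by Lemma 2.2(3).

**Definition 2.4.** A *formal solution* on the template is a tuple $(a_x)\in\Pi(\Gamma)^X$ such that

- (a) $f_*(a_x)\in\tilde R_x$ for all $x\in X$;
- (b) for each equation $x_1x_2x_3=1$, the element $a_{x_1}a_{x_2}a_{x_3}$ is conjugate in $\Pi(\Gamma)$ to an element of $\mathcal C$;
- (c) for each constant $x$, the element $a_x$ is represented by a rigid path of length at most $L$.

**Lemma 2.5.** *One can decide whether a template carries a formal solution, and find one if so. If $(a_x)$ is a formal solution, then $(\pi f_*(a_x))$ is a solution of $\Sigma$ for every filling $f$ of the template.*

*Proof.* By Lemma 2.2(1), condition (a) is a rational constraint independent of $f$. Condition (c) is a finite constraint. After adding a variable for each conjugating element, condition (b) is a finite disjunction of systems of equations. Theorem 1.1 applies in $\Pi(\Gamma)$.

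The second assertion holds because $\pi(\tilde R_x)\subset R_x$ and $\mathcal C\subset\ker(\pi f_*)$. ∎

### 2.4 The template of a solution

Put
$$n_\Sigma=6\,|\Phi|\,\big(\#X+1+2L|\Sigma|\big).$$
For fixed $(G,S)$, we have $n_\Sigma=O(|\Sigma|^2)$.

**Proposition 2.6.** *Let $g$ be a solution of $\Sigma$. There is a template with at most $n_\Sigma$ edges which carries a formal solution, and which has a filling $f$ such that*
$$\pi f_*(\Pi(\Gamma))=\langle g\rangle .$$
*If $\langle g\rangle$ is torsion free, then $\Psi$ acts freely on $\Gamma$.*

*Proof.* Let $(\tilde g_x)$ be a lift given by Proposition 1.2. Let $A<V$ be the subgroup it generates, so that $\pi(A)=\langle g\rangle$. Let $\Psi$ be the image of $A$ in $\Phi$.

*The graph of $A$.* Let $T_A\subset T$ be the convex hull of $Av_0$. It is the union of the $A$-translates of the segments $[v_0,\tilde g_xv_0]$. Hence
$$\Delta=T_A/(A\cap F)$$
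is a finite connected graph, on which $\Psi$ acts without inversion. The image $o$ of $v_0$ has trivial stabiliser. The natural map $\Delta\to Y$ is an equivariant immersion, and it identifies $\Pi(\Delta)$ with $A$.

Every vertex of $\Delta$ outside $\Psi o$ has valence at least $2$. The group $\pi_1(\Delta)=A\cap F$ has index at most $|\Phi|$ in $A$, so its rank $b$ is at most $|\Phi|\,\#X$.

*Marking the defects.* For each equation, consider its defect $r=\tilde g_{x_1}\tilde g_{x_2}\tilde g_{x_3}\in A\cap\ker\pi$. Since $\ker\pi$ acts freely on $T$, either $r=1$, or $r$ has an axis. This axis lies in $T_A$, and $r$ translates it by at most $L$.

Mark the edges of these axes, the edges of $[v_0,\tilde g_xv_0]$ for each constant $x$, and all their $A$-translates. There are at most $L|\Sigma|$ orbits of marked edges under $A$. Their images form a $\Psi$-invariant set of at most $|\Phi|L|\Sigma|$ edges of $\Delta$.

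*Erasing vertices.* Keep the vertices of $\Delta$ which lie in $\Psi o$ or on a marked edge. Their number $s$ is at most $|\Phi|(1+2L|\Sigma|)$. Keep also the vertices of valence at least $3$, and erase all the others.

Suppose that the resulting graph has $m$ edges. It has at most $s+2m/3$ vertices, so
$$b-1\geq m-s-2m/3 ,$$
and $m\leq 3(b+s)$.

Some element of $\Psi$ may reverse one of the new edges. The midpoint of such an edge is a vertex of $\Delta$, because $\Psi$ acts on $\Delta$ without inversion. Restore all these midpoints. We obtain a graph $\Gamma$ with at most $6(b+s)\leq n_\Sigma$ edges, on which $\Psi$ acts without inversion.

The immersion $\Delta\to Y$ is a filling $f$ of $\Gamma$, with $f_*(\Pi(\Gamma))=A$. Every marked edge is a rigid edge of the corresponding template.

*The formal solution.* Put $a_x=f_*^{-1}(\tilde g_x)$. Conditions (a) and (c) hold by construction.

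For (b), consider a defect $r\neq1$, and let $\psi$ be its image in $\Psi$. Choose a vertex $\tilde u$ on its axis. The image $u$ of $\tilde u$ is a vertex of $\Gamma$. The path $\sigma_u$ lifts to a path of $T_A$ from $v_0$ to $h\tilde u$, for some $h\in A\cap F$. The segment $[h\tilde u,hr\tilde u]$ consists of at most $L$ marked edges, and it projects to a rigid path $\gamma$ from $u$ to $\psi u$. Therefore
$$f_*^{-1}(hrh^{-1})=\sigma_u\,\gamma\,(\psi\bar\sigma_u)\in\mathcal C .$$
This proves (b).

Finally, suppose that $\langle g\rangle$ is torsion free. Since $\ker\pi$ is free, $A$ is torsion free. So is $\Pi(\Gamma)$, and $\Psi$ acts freely. ∎

*Proof of Theorem 4.* List the templates with at most $n_\Sigma$ edges. Using Lemma 2.5, keep those which carry a formal solution, and choose one formal solution on each. Lemma 2.3 turns each choice into a rational family. All its members are solutions, by Lemma 2.5.

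Let $g$ be any solution, and take the template and the filling $f$ of Proposition 2.6. This template has been kept. The formal solution $(a_x)$ chosen on it need not be the one coming from $g$. However,
$$\pi f_*(a_x)\in\pi f_*(\Pi(\Gamma))=\langle g\rangle$$
for all $x$. This member of the family lies in $\langle g\rangle$. ∎

## 3. Solving systems in a subgroup

### 3.1 Normal subgroups

**Proposition 3.1.** *Let $N$ be a normal subgroup of $G$, and put $Q=G/N$. If systems of equations with rational constraints are decidable in $Q$, then one can decide whether a system $\Sigma$ has a solution in $N$.*

*Proof.* By Theorem 4, there is a solution in $N$ if and only if one of the computed families has a member in $N$. Consider the family given by words $w_x$ and rational sets $P_i$, and denote images in $Q$ by a bar. It has a member in $N$ if and only if the system
$$\bar w_x(z_1,\dots,z_k)=1\quad(x\in X),\qquad z_i\in\bar P_i\quad(1\leq i\leq k)$$
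has a solution in $Q$. The sets $\bar P_i$ are rational. ∎

*Proof of Theorem 3.* If $Q$ is virtually free, apply Theorem 1.1 and Proposition 3.1.

Suppose that $Q$ has a normal subgroup $\mathbb Z^d$ of finite index. By recording cosets in the states of an automaton, one writes each rational subset of $Q$ as a finite union of translates of rational subsets of $\mathbb Z^d$. These are effectively semilinear, by Parikh's theorem. Once the coset of each variable is chosen, the equations become linear. Solubility is thus expressed by a sentence of Presburger arithmetic, which is decidable. ∎

### 3.2 Torsion free subgroups

For a plain system in a torsion free subgroup, the non-rigid edges can be forgotten altogether.

**Theorem 3.2.** *From a plain system $\Sigma$, one can compute a finite list of tuples $(B_0;B_1,\dots,B_p)$ of finitely generated subgroups of $G$, such that the following holds for every torsion free subgroup $H<G$.*

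1. *If $\Sigma$ has no inequation, it has a solution in $H$ if and only if $B_0\subset H$ for some tuple of the list.*
2. *If $H$ is not cyclic, $\Sigma$ has a solution in $H$ if and only if, for some tuple of the list, $B_0\subset H$ and each of $B_1,\dots,B_p$ is conjugate in $G$ to a subgroup of $H$.*

*The generators of each $B_0$ have length at most $C|\Sigma|^2$, where $C$ depends only on $(G,S)$.*

For inequations we need the following fact. A non-cyclic torsion free subgroup of $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. Hull and Osin proved that such a group satisfies no non-trivial mixed identity, which can be stated as follows.

**Lemma 3.3** ([HO]). *Let $H<G$ be torsion free and not cyclic, and let $E$ be a finitely generated free group. For every finite subset $W$ of $(H*E)\setminus\{1\}$, there is a retraction $H*E\to H$ which kills no element of $W$.*

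*Proof of Theorem 3.2.* Consider the templates with at most $n_\Sigma$ edges which carry a formal solution, and on which $\Psi$ acts freely. We attach a tuple to each of them.

*The tuples.* We have $\Pi(\Gamma)=\pi_1(\Gamma/\Psi)$. Consider the subgraph of $\Gamma/\Psi$ formed by all the vertices and the images of the rigid edges. Let $\Gamma_0,\dots,\Gamma_p$ be its components, with the base point in $\Gamma_0$. Extend a maximal forest of this subgraph to a maximal tree of $\Gamma/\Psi$. This gives a decomposition
$$\Pi(\Gamma)=A_0*A_1*\dots*A_p*E,$$
where $A_i$ is the fundamental group of $\Gamma_i$, joined to the base point along the tree, and $E$ is free. Elements represented by rigid paths lie in $A_0$. Each element of $\mathcal C$ is conjugate into some $A_i$.

Choose a filling $f$, and put $B_i=\pi f_*(A_i)$. By Lemma 2.2(2), $B_0$ does not depend on $f$. By Lemma 2.2(3), the conjugacy class of each $B_i$ does not depend on $f$.

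The group $A_0$ is generated by rigid paths of length at most $2n_\Sigma+1$. Hence $B_0$ is generated by elements of length at most $C_0(2n_\Sigma+1)$.

*Necessity.* Let $g$ be a solution in $H$. Proposition 2.6 gives one of our templates, and a filling $f'$ with $\pi f'_*(\Pi(\Gamma))\subset H$. Thus $H$ contains $B_0$ and a conjugate of each $B_i$.

*Sufficiency.* Let $(a_x)$ be a formal solution on one of our templates. Form the abstract free product
$$B=B_0*B_1*\dots*B_p*E .$$
Let $\eta:\Pi(\Gamma)\to B$ be the morphism equal to $\pi f_*$ on each $A_i$ and to the identity on $E$. Put $b_x=\eta(a_x)$. This tuple has three properties.

- It satisfies the equations. Indeed, an element of $\mathcal C$ is conjugate to an element of some $A_i\cap\ker(\pi f_*)$, so $\eta$ kills it.
- If $x$ is a constant, then $a_x\in A_0$, so $b_x$ is the element $c_x$ of $B_0$.
- If $R_x=G\setminus\{1\}$, then $b_x\neq1$. Indeed, $\pi f_*$ factors through $\eta$, and $\pi f_*(a_x)\neq1$.

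If there is no inequation, the retraction $B\to B_0$ sends $(b_x)$ to a solution in $B_0$. This proves 1.

For 2, assume that $B_0\subset H$, and choose conjugates $B'_i\subset H$ of the other $B_i$. Let $t_1,\dots,t_p$ be new free letters. The group $B$ embeds in $H*\langle t_1,\dots,t_p\rangle*E$, by the identity on $B_0$ and $E$, and by sending $B_i$ onto $t_iB'_it_i^{-1}$. Lemma 3.3 gives a retraction onto $H$ which preserves all the inequations. It sends $(b_x)$ to a solution in $H$. ∎

*Proof of Theorem 1.* By Theorem 3.2(1), solubility of a system of equations in $H$ is decided by finitely many membership tests.

Suppose that $H$ is normal. Then $B_i$ is conjugate into $H$ if and only if it is contained in $H$. So the criterion of Theorem 3.2(2) is also decided by membership tests. In the remaining case, $H$ is cyclic, and the problem is one of linear algebra over $\mathbb Z$. ∎

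*Proof of Corollary 2.* Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear. We include the short argument for $3\Rightarrow1$ (compare [MM]).

Fix $c\in N\setminus\{1\}$. Since $c$ has infinite order, $\langle c\rangle$ has finite index in the centraliser $Z_G(c)$. Hence $NZ_G(c)$ is a finite union of cosets of $N$. Fix representatives of these cosets.

Given $g\in G$, write $gcg^{-1}$ in the generators of $N$ by enumeration, and test whether it is conjugate to $c$ in $N$. This holds if and only if $g\in NZ_G(c)$. If it fails, then $g\notin N$. If it holds, an enumeration of $N$ finds the coset containing $g$. ∎

**Remark 3.4.** Theorem 3.2 also gives a local-global principle. Let $H_1\supset H_2\supset\cdots$ be torsion free subgroups of $G$. If a system of equations has a solution in each $H_k$, then one of the finitely many groups $B_0$ lies in all of them. The system therefore has a solution in $\bigcap_kH_k$.

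## 4. Undecidable problems

### 4.1 A group where inequations matter

We prove Theorem 5, using three known results.

- There is a finitely presented free-by-free group $Q_0$ with decidable word problem, containing an element $u$ whose conjugacy class is not recursive [Mil].
- Let $\Lambda$ be a non-elementary torsion free hyperbolic group, and let $Q$ be finitely presented and torsion free. There is an exact sequence $1\to N\to G\to Q\to1$, where $G$ is torsion free hyperbolic and $N$ is a quotient of $\Lambda$ [BO, Corollary 1.2].
- A finitely generated group with Kazhdan's property (T) has finitely many conjugacy classes of morphisms to a given hyperbolic group. Otherwise, the Bestvina–Paulin construction would give an action on an $\mathbb R$-tree without a global fixed point [Pau].

**The group.** Put $Q=Q_0\times\mathbb Z$, with projection $\chi:Q\to\mathbb Z$, and put $q_0=(u,1)$. The conjugacy class $K$ of $q_0$ in $Q$ is not recursive. Membership in $\langle q_0\rangle$ is decidable, since $q\in\langle q_0\rangle$ if and only if $q=q_0^{\chi(q)}$.

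Take for $\Lambda$ a torsion free cocompact lattice in $Sp(2,1)$, which is hyperbolic and has property (T). Let $1\to N\to G\to Q\to1$ be the resulting sequence. The group $N$ has property (T). It is non-trivial because $Q$ contains $\mathbb Z^2$, so it is not cyclic. Non-cyclic subgroups of $G$ have trivial centraliser, so conjugation embeds $G$ in $\mathrm{Aut}(N)$.

Let $H$ be the preimage of $\langle q_0\rangle$ in $G$. It is finitely generated, and its membership problem is decidable. By Theorem 1, equations are decidable in $H$. It remains to show that its universal theory is not.

Since the automorphisms of $N$ fall into finitely many $G$-conjugacy classes of morphisms, $G$ has finite index in $\mathrm{Aut}(N)$. Thus $Q$ has finite index in $O=\mathrm{Out}(N)$, as in [BO].

**Lemma 4.1.** *Every injective morphism $\alpha:N\to H$ is an automorphism of $N$.*

*Proof.* The image of $\alpha$ lies in $N$, since $N$ has finite abelianisation and $H/N\simeq\mathbb Z$. Two of the powers of $\alpha$ are conjugate, so
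$$\alpha^{k+l}=\mathrm{ad}_g\circ\alpha^k$$
for some $k,l\geq1$ and $g\in G$. The injective endomorphism $\beta=\mathrm{ad}_g^{-1}\circ\alpha^l$ of $N$ is the identity on the non-cyclic group $\alpha^k(N)$.

In the same way, $\beta^{i+j}=\mathrm{ad}_h\circ\beta^i$ for some $i,j\geq1$ and $h\in G$. The element $h$ centralises $\alpha^k(N)$, so $h=1$. By injectivity, $\beta^j$ is the identity. Hence $\beta$, and then $\alpha$, is onto. ∎

Let $D$ be the set of elements of $Q$ which are conjugate in $O$ to a power of $q_0$.

**Lemma 4.2.** *If the universal theory of $H$ is decidable, then $D$ is recursive.*

*Proof.* Let $a_1,\dots,a_n\in N$ be the images of the generators of $\Lambda$. The morphisms $\Lambda\to G$ have finitely many kernels. For each kernel other than that of $\Lambda\to N$, choose a word lying in exactly one of the two. These words and the relators of $\Lambda$ give a finite conjunction $\Theta(x_1,\dots,x_n)$ of equations and inequations, without constants, with the following property. A tuple of $G$ satisfies $\Theta$ if and only if $a_i\mapsto x_i$ extends to an injective morphism $N\to G$.

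Given $q\in Q$, choose a lift $g\in G$, and find words $w_i$ with $ga_ig^{-1}=w_i(a_1,\dots,a_n)$. Consider the sentence
$$\exists x_1,\dots,x_n,y\qquad\Theta(x_1,\dots,x_n)\ \wedge\ \bigwedge_{i=1}^n\ yx_iy^{-1}=w_i(x_1,\dots,x_n).$$
By Lemma 4.1, it holds in $H$ if and only if there are $\alpha\in\mathrm{Aut}(N)$ and $y\in H$ such that
$$\mathrm{ad}_y=\alpha\circ\mathrm{ad}_g\circ\alpha^{-1}.$$
Now $H$ is the full preimage of $\langle q_0\rangle$ in $\mathrm{Aut}(N)$. So the sentence holds if and only if $q\in D$. ∎

**Lemma 4.3.** *The set $D$ is not recursive.*

*Proof.* Write $O=Qo_1\cup\dots\cup Qo_s$, and put $q_{i,k}=o_iq_0^ko_i^{-1}$. Then $D$ is the union of the $Q$-conjugacy classes of those $q_{i,k}$ which lie in $Q$. Since $Q$ has finite index in $O$, these elements can be listed effectively, as words in the generators of $Q$.

Suppose that $q_{i,k}$ and $q_{i,l}$ both lie in $K$. Applying $\chi$ to the relation $q_{i,k}^{\,l}=q_{i,l}^{\,k}$ gives $l=k$. Thus only finitely many pairs $(i,k)$ satisfy $q_{i,k}\in K$. Omitting them from the list, we see that $D\setminus K$ is recursively enumerable.

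If $D$ were recursive, then
$$Q\setminus K=(Q\setminus D)\cup(D\setminus K)$$
would be recursively enumerable. Since $K$ is recursively enumerable, it would be recursive, a contradiction. ∎

Lemmas 4.2 and 4.3 complete the proof of Theorem 5.

### 4.2 The remaining hypotheses

Let $Q=F_2\times F_2$, and let $P<Q$ be a finitely generated subgroup with undecidable membership problem [Mih]. The word problem of $Q$ is decidable, so the kernels in the next two examples have decidable membership.

**Example 4.4 (Theorem 1 fails with torsion).** Let $G=E*(E'\times\langle s\rangle)$, where $E$ and $E'$ are finitely generated free groups and $s$ has order $2$. This group is virtually free. Map $E$ onto $Q$, $E'$ onto $P$, and $s$ to $1$, and let $N$ be the kernel. The centraliser of $s$ in $G$ is $E'\times\langle s\rangle$. So $s$ and $gsg^{-1}$ are conjugate in $N$ if and only if the image of $g$ lies in $P$. Equations are therefore undecidable in $N$.

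**Example 4.5 (Theorem 1 fails with rational constraints).** Now let $G=E*E'$, mapped onto $Q$ in the same way, with kernel $N$. The single constraint $x\in gE'$ has a solution in $N$ if and only if the image of $g$ lies in $P$.

**Remark 4.6.** Dahmani and Guirardel ask whether every quasiconvex rational subset of a hyperbolic group is quasi-isometrically embeddable [DG, Section 9.1]. Normal subgroups give a negative answer. Let $G=N\rtimes\langle t\rangle$ be hyperbolic, with $N$ infinite and finitely generated, and $t$ of infinite order. The set
$$G\setminus N=\bigcup_{k\neq0}Nt^k$$
is rational. It is quasiconvex, since every element of $G$ is at bounded distance from it. If it were quasi-isometrically embeddable, then so would be its complement $N$ [DG, Corollary 9.6]. Then $N$ would be quasiconvex, which is impossible for an infinite normal subgroup of infinite index.
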